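# Pebbles, Reflections, and Staircases: Tight Load Bounds for QR Factorization

Claude

*Autonomous unpublished manuscript*

## Abstract

The leading constant of the I/O cost is known for classical matrix multiplication, LU and Cholesky. For QR factorization, the known bounds match only in order of magnitude. We determine the constant for loads. With a fast memory of $S$ words, triangularizing an $m\times n$ matrix by Householder reflections or Givens rotations takes
$$(1+o(1))\,\frac{mn^2-n^3/3}{\sqrt{2S}}$$
loads, for $m\ge n\gg\sqrt S\gg1$. The lower bound covers every elimination tree, blocking and schedule, and it allows recomputation. It is proved by measuring the ranks of differentials in each part of a pebbling. The upper bound is a new Householder algorithm that keeps regrouping rows by their number of leading zeros. On square matrices it needs a factor $\sqrt2$ fewer loads than any schedule of classical LU. If loads and stores are added together, we prove it optimal within a factor of two.

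## 1 Introduction

Dense factorizations spend much of their time and energy moving data. Since Hong and Kung [12], lower bounds on this movement have been sharpened until they match algorithms in the leading constant. For $n\times n$ matrices, the optimal number of loads is about $2n^3/\sqrt S$ for multiplication [18], $2n^3/(3\sqrt S)$ for LU [14, 16], and $n^3/(3\sqrt{2S})$ for Cholesky [3].

QR is missing from this list. Demmel et al. [9] and Ballard et al. [2] proved bounds of order $mn^2/\sqrt S$, and the sequential communication-avoiding algorithm CAQR moves about $3mn^2/\sqrt S$ words [9]. There are three obstacles to a sharp result. (a) QR has no single computation graph, because different elimination trees perform different operations. (b) Counting operations is misleading, because any number of redundant rotations can be performed on resident data. (c) Transformations can be stored in several formats, compressed, or recomputed from the matrix.

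We address these obstacles by counting dimensions. The transformations that eliminate $k$ columns must vary with the input in at least $mk-k(k+1)/2$ independent directions. Orthogonal operations on $\nu$ words of one column supply at most $\binom\nu2$ of these directions, however many operations are performed. Coefficients computed from $p$ words supply at most $p$. These three facts give the lower bound and identify the shape of an optimal tile.

Throughout, $m\ge n$ and
$$U=\sum_{c=1}^{n}(m-c)(n-c)=\frac{n(n-1)(3m-n-1)}6,\qquad L^*=\frac{\sqrt2\,U}{\sqrt S}.$$

Our contributions are:

- A lower bound of $L^*-5mn-2S$ loads for orthogonal elimination, with arbitrary recomputation (Theorem 1). A variant allows zeros to be filled in again.
- A Householder algorithm with $(1+o(1))L^*$ loads and the usual leading flop count (Theorem 2).
- A bound with the same leading term on loads plus stores for a wider class, which includes Gram–Schmidt and arbitrary summation orders (Theorem 3).

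The exact constant is for loads, which are also what the lower bounds of [3, 16, 18] count. We do not determine the exact constant for loads plus stores.

## 2 Background

### 2.1 Modeling I/O Costs

**Program model.** A program is a computation directed acyclic graph (CDAG). Its inputs are the entries of a real matrix $A=[a_1,\dots,a_n]$, and every vertex has a path to an output. Non-input vertices without parents are constants.

We let $A$ range over an open box $\mathcal U\subset\mathbb R^{m\times n}$ of matrices of rank $n$, on which every vertex value is smooth. The box may be arbitrarily small, so branches such as sign tests can be taken to have fixed outcomes.

**Memory model.** We use the red-blue pebble game [12]. There are $S$ red pebbles for fast memory and unlimited blue pebbles for slow memory. The inputs start blue, and the outputs must end blue.

**Execution model.** A *load* adds a red pebble to a blue vertex, and a *store* does the reverse. A *compute* move adds a red pebble to a non-input vertex whose parents are all red. Pebbles can be removed freely, and vertices can be recomputed. We write $L$ and $W$ for the numbers of loads and stores. Every non-input vertex is computed at least once.

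### 2.2 Lower Bounds from Segments

A *segment* is a contiguous block of moves. Its *sources* are the vertices that are red when it starts or are loaded during it. A segment with $X-S$ loads has at most $X$ sources. If the total work is $U$ and each such segment does at most $\chi(X)$ of it, then
$$L\ge (X-S)\left(\frac{U}{\chi(X)}-1\right).\tag{1}$$

This argument is due to Hong and Kung [12], and Smith et al. [18] made the segment length a free parameter. Kwasniewski et al. [14] find $\chi(X)$ for general loop nests by maximizing the work under a budget on the sum of the access set sizes. We use this scheme with $X=3S$, with dimensions in place of set sizes.

## 3 Orthogonal Elimination Programs

**An example.** Consider unblocked Householder QR:

```python
for c in range(n):
  y, tau = house(A[c:, c])
  for j in range(c+1, n):
    z = tau * dot(y, A[c:, j])
    for i in range(c, m):
      A[i, j] -= y[i-c] * z
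```

The values `z` and `A[i,j]` are linear forms in the input column $a_j$. The values `y` and `tau` are coefficients in these forms. Column $j$ is used to make coefficients only after all earlier columns have been eliminated. The definitions below keep this structure and drop the particular elimination order.

**Definition 1 (Columnwise CDAG).** Each vertex is a data vertex or a coefficient vertex.

A *data vertex* $v$ belongs to one column $j$. It has a smooth *label* $\phi(v):\mathcal U\to\mathbb R^m$, and its value is $\phi(v)^Ta_j$. It is one of the following:

- the input $a_{ij}$, with label $e_i$;
- a linear combination of its data parents $u$, all in column $j$, with $\phi(v)=\sum_u\lambda_{vu}\phi(u)$, where each $\lambda_{vu}$ is a smooth function of the coefficient parents of $v$;
- a *refill*, which has no data parents and no further condition on its label.

A *coefficient vertex* is either a smooth function of coefficient parents, or an *extraction*, which copies one data vertex.

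Refills and extractions are called *conversions*. We write $K$ for the number of compute moves on conversions. An extraction models the use of a matrix entry to build a transformation. A refill models the return of an eliminated entry to the working matrix.

**Definition 2 (Orthogonal elimination program, OEP).** An OEP is a columnwise CDAG together with smooth orthogonal matrices $H_1(A),\dots,H_T(A)$, row sets $I_t$, and *pivot columns* $c_t$. Put $F_t=H_t\cdots H_1$ and $F_0=I$. We require:

1. $H_t$ equals the identity outside the block $I_t\times I_t$, and $R=F_TA$ is upper triangular.
2. The rows $I_t$ of $F_{t-1}A$ vanish in columns $1,\dots,c_t-1$.
3. $H_t$ is applied to every column $j>c_t$. That is, column $j$ has *update vertices* $u_{t,i,j}$ for $i\in I_t$, all of the first form below or all of the second.
   - *Direct form.* The vertex has data parents with labels $F_{t-1}^Te_l$ for all $l\in I_t$. Row $i$ of $H_t$ is a smooth function of its coefficient parents.
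   - *Householder form.* Here $H_t=I-\tau yy^T$, where $y$ is smooth, nonzero and supported in $I_t$, and $\tau=2/y^Ty$. The vertex has data parents with labels $F_{t-1}^Te_i$ and $\tau F_{t-1}^Ty$. The entry $y_i$ is a smooth function of its coefficient parents.

The labels named in condition 3 are the *operand labels* of the update vertex.

**Definition 3 (Forward OEP).** An OEP is *forward* if the following hold.

1. We have $c_1\le\dots\le c_T$, and $H_t$ depends only on $a_1,\dots,a_{c_t}$.
2. There are no refills, and every extraction copies a *front vertex*. Column $j$ has one front vertex for each $i\ge j$. Its label is row $i$ of the product of all $H_t$ with $c_t<j$.

The order of the $H_t$ is only a numbering. A pebbling may interleave work on different columns in any way.

**Scope.** Householder QR, Givens QR, and their tiled and tree-based variants [4, 6, 9] are forward OEPs. Rotations use the direct form.

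Blocked Householder updates $x\mapsto x-Yz$, such as the compact WY form [17], are also covered. Since the columns of $Y$ are independent, $z$ consists of the same linear forms as in the unblocked method, and Definition 2 does not restrict how they are computed. It does require that the terms of $Yz$ be subtracted from each entry in order, as in the usual loop nest. Section 6 treats other summation orders.

Computation on coefficients is unrestricted. Algorithms that mix data from different columns, such as those built on Strassen's method, are outside the class.

## 4 I/O Lower Bounds for Orthogonal Elimination

Fix $A\in\mathcal U$. We evaluate labels at $A$ and write $d$ for the differential at $A$. Thus $dH_t$ is a matrix-valued linear map on the space $\mathbb R^{m\times n}$ of perturbations. The *rank* of such a map means the dimension of its image.

Write $x\wedge y=xy^T-yx^T$. For a subspace $N\subseteq\mathbb R^m$, the span $\Lambda^2N$ of all $x\wedge y$ with $x,y\in N$ has dimension $\binom{\dim N}{2}$.

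### 4.1 Measuring Work by Rank

Define
$$\Omega_t=F_{t-1}^TH_t^T\,dH_t\,F_{t-1},\qquad \Theta_k=\sum_{t:\,c_t\le k}\Omega_t,\qquad D_k=\sum_{c=1}^k(m-c).$$
Exchanging the order of summation gives $\sum_{j=1}^nD_{j-1}=U$.

**Lemma 1.** For $0\le k\le n$, we have $\operatorname{rank}\Theta_k\ge D_k$.

*Proof.* Let $F=F_T$. The product rule gives $F^TdF=\sum_t\Omega_t$.

Let $A'$ and $R'$ be the first $k$ columns of $A$ and $R$. If $c_t>k$, the rows $I_t$ of $F_{t-1}A'$ vanish. Since $dH_t$ vanishes outside $I_t\times I_t$, we get $\Omega_tA'=0$. Differentiating $FA'=R'$ therefore gives
$$dA'=F^TdR'-\Theta_kA'.$$
The left side has rank $mk$. The map $dR'$ has rank at most $k(k+1)/2$, because $R'$ is triangular. Hence $\operatorname{rank}\Theta_k\ge mk-k(k+1)/2=D_k$. ∎

Next we divide $\Omega_t$ among the update vertices of one column.

**Lemma 2.** For each $j>c_t$, we can write $\Omega_t=\sum_{i\in I_t}\omega_{t,i,j}$, where:

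(a) $\omega_{t,i,j}$ takes values in $\Lambda^2N$, for $N$ the span of the operand labels of $u_{t,i,j}$;

(b) $\omega_{t,i,j}$ vanishes on every perturbation on which the differentials of all coefficient parents of $u_{t,i,j}$ vanish.

*Proof.* Write $H=H_t$ and $F=F_{t-1}$.

For the direct form, let $h_i=H^Te_i$. The matrix $H^TdH=\sum_{i\in I_t}h_i\,dh_i^T$ is skew-symmetric, so it equals $\frac12\sum_{i\in I_t}h_i\wedge dh_i$. Take
$$\omega_{t,i,j}=\tfrac12(F^Th_i)\wedge(F^Tdh_i).$$
Both $h_i$ and $dh_i$ are supported in $I_t$, which gives (a). The chain rule for $h_i$ gives (b).

For the Householder form, we have $dH=-d\tau\,yy^T-\tau(dy\,y^T+y\,dy^T)$, with $d\tau=-\tau^2y^Tdy$. Using $Hy=-y$ and $H\,dy=dy-\tau(y^Tdy)y$, we obtain $H^TdH=\tau\,y\wedge dy$. Take
$$\omega_{t,i,j}=dy_i\cdot(\tau F^Ty)\wedge(F^Te_i).$$
Then (a) is immediate, and the chain rule for $y_i$ gives (b). ∎

Now cut a pebbling into segments, and choose a *cutoff* $k_j\in\{0,\dots,j-1\}$ for every column. Assign each update vertex $u_{t,i,j}$ with $c_t\le k_j$ to the segment in which it is first computed.

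**Definition 4 (Weight).** Let $\Theta_{\sigma,j}$ be the sum of $\omega_{t,i,j}$ over the updates of column $j$ assigned to segment $\sigma$. The *weight* of $\sigma$ is $\sum_j\operatorname{rank}\Theta_{\sigma,j}$.

Since $\sum_\sigma\Theta_{\sigma,j}=\Theta_{k_j}$ and rank is subadditive, Lemma 1 gives
$$\sum_\sigma\operatorname{weight}(\sigma)\ge\sum_jD_{k_j}.\tag{2}$$

### 4.2 Bounding Access Dimensions

Fix a segment $\sigma$. A vertex is *active* if it is red at some moment of $\sigma$. Table 1 lists the quantities attached to the segment.

| Symbol | Meaning |
|---|---|
| $s_0$ | number of sources that are coefficient vertices |
| $s_j$ | number of sources that are data vertices of column $j$ |
| $f_j$ | number of distinct data vertices of column $j$ extracted during $\sigma$ |
| $g_j$ | number of distinct refills of column $j$ computed during $\sigma$ |
| $p$ | dimension of the span of the differentials of the active coefficient vertices |
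| $V_j,\ \mu_j$ | span of the labels of the active data vertices of column $j$, and its dimension |
| $N_j,\ \nu_j$ | span of the operand labels of the assigned updates of column $j$, and its dimension |

*Table 1: Notation for one segment.*

**Lemma 3.** We have
$$p\le s_0+\sum_jf_j,\qquad \nu_j\le\mu_j\le s_j+g_j,\qquad \operatorname{rank}\Theta_{\sigma,j}\le\min\{p,\nu_j^2/2\}.$$

*Proof.* Order the active vertices by the first moment at which they are red in $\sigma$. A vertex that is neither a source nor a conversion is computed from earlier active vertices. If it is a coefficient vertex, its differential lies in the span of the differentials of its parents. If it is a data vertex, its label lies in the span of the labels of its data parents. Extractions of the same vertex have the same differential. Induction gives the bounds on $p$ and $\mu_j$.

The parents of an assigned update are active, so $N_j\subseteq V_j$. By Lemma 2(a), the image of $\Theta_{\sigma,j}$ lies in $\Lambda^2N_j$. By Lemma 2(b), its kernel contains a subspace of codimension $p$. ∎

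### 4.3 Bounding the Weight of a Segment

Put $\Delta=\lceil\sqrt{6S}\,\rceil$. Apart from the truncation at $\Delta$, the following optimization is the one that Beaumont et al. [3] solve for the symmetric rank-$k$ update.

**Lemma 4.** If
$$p+\sum_j\min\{\nu_j,\Delta\}\le3S,\tag{3}$$
then $\sigma$ has weight at most $\sqrt2\,S^{3/2}$.

*Proof.* A minimum is at most the geometric mean, so $\min\{p,\nu_j^2/2\}\le\sqrt{p/2}\,\nu_j$. Also $p\le\sqrt{p/2}\,\Delta$, because $2p\le6S\le\Delta^2$. By Lemma 3, the weight is at most
$$\sqrt{p/2}\,\sum_j\min\{\nu_j,\Delta\}\le\sqrt{p/2}\,(3S-p).$$
The last expression is largest at $p=S$, where it equals $\sqrt2\,S^{3/2}$. ∎

### 4.4 Recomputed Coefficients

A segment can obtain coefficients by extraction without loading them. One loaded word might then contribute to both $p$ and $\nu_j$. We show that this cannot help a forward OEP, once we disregard the last $\Delta$ pivot columns applied to each column.

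**Lemma 5.** Consider a forward OEP with cutoffs $k_j=\max\{0,j-1-\Delta\}$. There is a point $A\in\mathcal U$ at which every segment with at most $2S$ loads satisfies (3).

*Proof.* We first choose $A$. Let $j>\Delta+1$ and $k=k_j$, and put $C_j=[a_{k+1},\dots,a_{j-1}]$. This matrix has $\Delta$ columns. Let the columns of $M$ be any set of operand labels of updates $u_{t,i,j}$ with $c_t\le k$. We want
$$\operatorname{rank}(C_j^TM)=\min\{\operatorname{rank}M,\Delta\},\tag{4}$$
where the ranks are ordinary matrix ranks.

The column space of $M$ depends only on $a_1,\dots,a_k$. This follows from Definition 3 and the fact that a reflection determines the line of its Householder vector.

In any nonempty open subset of $\mathcal U$, pick a point where $\operatorname{rank}M$ is largest. A small generic change of $C_j$ keeps the column space of $M$ and makes (4) true. Ranks are lower semicontinuous and $\operatorname{rank}M$ is maximal, so (4) then holds in a neighborhood. Thus (4) holds on a dense open set. There are finitely many choices of $j$ and $M$, so some $A$ satisfies all these conditions.

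We claim that at this point
$$f_j+\min\{\nu_j,\Delta\}\le\mu_j\qquad\text{for all }j.\tag{5}$$
The labels of the $f_j$ extracted front vertices are distinct rows of an orthogonal matrix, and they lie in $V_j$. This proves (5) for $j\le\Delta+1$, where $\nu_j=0$.

For larger $j$, note that transformations with $c_t\ge j$ do not change the first $j-1$ columns. Those columns are therefore already triangular after the transformations with $c_t<j$. So the front labels of column $j$ are orthogonal to $a_1,\dots,a_{j-1}$. The map $\phi\mapsto C_j^T\phi$ on $V_j$ thus has a kernel of dimension at least $f_j$. By (4), its restriction to $N_j$ has rank $\min\{\nu_j,\Delta\}$. Rank–nullity gives (5).

Finally, there are no refills, so Lemma 3 and (5) give
$$p+\sum_j\min\{\nu_j,\Delta\}\le s_0+\sum_j\mu_j\le s_0+\sum_js_j\le3S.\qquad∎$$

### 4.5 The Lower Bound

**Theorem 1.**

(a) Every pebbling of a forward OEP satisfies $L\ge L^*-5mn-2S$.

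(b) Every pebbling of any OEP satisfies $L+K\ge L^*-2S$.

*Proof.* (a) Cut the pebbling into segments of $2S$ loads, with possibly fewer in the last. Use the cutoffs and the point of Lemma 5. By Lemma 4, each segment has weight at most $\sqrt2S^{3/2}$. Since $D_{k+1}-D_k\le m$, the total weight is at least $U-mn\Delta$ by (2). Inequality (1) gives
$$L\ge\frac{\sqrt2\,(U-mn\Delta)}{\sqrt S}-2S.$$
Finally, $\sqrt2\,\Delta/\sqrt S\le\sqrt{12}+\sqrt2<5$.

(b) Cut the pebbling so that each segment has $2S$ moves that are loads or conversions, with possibly fewer in the last. Take $k_j=j-1$ and any $A$. Lemma 3 gives $p+\sum_j\nu_j\le3S$, so Lemma 4 applies. The total weight is at least $U$, and the same calculation proves the claim. ∎

Part (b) does not assume that zeros are preserved. It gives the full leading term whenever $K=o(mn^2/\sqrt S)$, and standard algorithms have $K=O(mn)$. Its proof also allows a different sequence $(H_t)$ for each column. It therefore covers rotations that are accumulated into dense blocks and then applied in direct form.

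**Corollary 1.** Suppose that $P$ processors, each with $S$ words of memory, execute a forward OEP. Then some processor receives at least $(L^*-5mn)/P-2S$ words.

*Proof.* Cut the moves of each processor into segments of $2S$ received words, with possibly fewer in the last. Assign each update to one segment that computes it. Inequality (2) and Lemmas 3–5 are unchanged, and at most $P$ segments are incomplete. So at least $L^*-5mn-2SP$ words are received in total. ∎

## 5 A Load-Optimal Algorithm

Equality in Lemma 4 calls for $S$ resident coefficients acting on $\sqrt{2S}$ entries of each column. The usual tile operation eliminates a square block against a separate triangle of pivot rows. On $b$ rows it annihilates $b^2/4$ entries. Triangularizing $b$ dense rows annihilates about $b^2/2$, which is what equality requires.

The rows leave such a step with different numbers of leading zeros, so the step cannot be repeated on them. We therefore regroup the rows after every step.

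### 5.1 Reducing a Group of Rows

The *level* $\ell(i)$ of row $i$ is the number of its leading entries that have been annihilated. Initially all levels are zero. Put $b=\lfloor\sqrt{2S}\rfloor-3$. For a set $J$ of at most $b$ rows, define:

```
Reduce(J):
  for j = 1 + (least level in J), ..., n:
    load the entries (i,j) with i in J and level(i) < j
    apply to them, in order, the reflections made so far in this call
    I = { i in J : level(i) = j-1 }
    if |I| >= 2:
      make a reflection on the rows I that annihilates column j
        in all of them except the pivot row min(I)
      keep the reflection in fast memory
      set level(i) = j for the other rows of I
    store the column entries
```

Each Householder vector is scaled to have pivot entry 1. Its other entries are stored in the annihilated positions, and its scalar $\tau$ is stored separately. If the vector to be reduced is zero, we use the pivot's unit vector.

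**Lemma 6.** `Reduce` runs in $S$ words. When it ends, the rows of $J$ with level below $n$ have distinct levels. It preserves the invariant $\ell(i)\le i-1$.

*Proof.* After column $j$ is processed, at most one row of $J$ has level $j-1$. No later step moves a row to that level, which proves distinctness.

A pivot row takes no part in later reflections of the call. So the $r$th reflection has at most $b-r$ non-pivot entries. Memory holds at most $\binom b2$ such entries, $b-1$ scalars $\tau$, $b$ column entries and six temporaries. The total is at most $(b+3)^2/2\le S$.

If row $i$ moves to level $j$ using the pivot $i'<i$, then $j-1=\ell(i')\le i'-1$. Hence $j\le i-1$. ∎

### 5.2 Choosing the Groups

Fix an integer $h$ with $1\le h\le b/4$.

```
StaircaseQR:
  for θ = 0, h, 2h, ... while θ < n:
    θ' = min(θ + h, n)
    call row i pending while i > θ and level(i) < θ'
    while more than b rows are pending:
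      Reduce(any b pending rows)      # full call
    Reduce(all pending rows)          # closing call
```

**Lemma 7.** `StaircaseQR` triangularizes $A$. On a box where its branches are fixed, it is a pebbling of a forward OEP with $K\le mn$.

*Proof.* We show by induction that at the start of phase $\theta$, each row $i\le\theta$ has level $i-1$, and all other rows have level at least $\theta$.

Pending rows have levels in $[\theta,\theta')$. After a full call, at most $h<b$ of its rows remain pending, so the inner loop ends. After the closing call, the pending rows have distinct levels, so there are at most $\theta'-\theta$ of them.

The rows $\theta+1,\dots,\theta'$ are all pending, because $\ell(i)\le i-1$. They are therefore the only pending rows. Distinctness and $\theta\le\ell(i)\le i-1$ force $\ell(i)=i-1$ for each of them. This completes the induction, and the case $\theta'=n$ says that the matrix is triangular.

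Levels never decrease, so reflections that share a row occur in nondecreasing order of pivot column. A stable sort by pivot column thus exchanges only reflections with disjoint supports, which commute. This gives the numbering in Definition 3.

A reflection with pivot column $j$ is built from entries of column $j$ in rows of level $j-1$. These are front vertices or pivot values computed from them, so they depend only on $a_1,\dots,a_j$. Each front vertex is extracted at most once. ∎

### 5.3 Counting Loads

**Theorem 2.** Let $S\ge64$ and $m\ge91\sqrt S$, and take $h=\lceil b\sqrt{b/m}\,\rceil$. Then `StaircaseQR` satisfies
$$L\le L^*+O\!\left(\frac{mn^2}{S}+\frac{n^2\sqrt m}{S^{1/4}}+mn\right),\qquad W\le L+mn.$$

*Proof.* The hypotheses give $b\ge8$ and $m\ge64b$. Hence $h\le b/8+1\le b/4$.

For accounting only, give the rows that reach level $n$ during a call the distinct levels $n,n+1,\dots$. Such rows are never used again. Every call now ends with distinct levels. Call an increase of one row's level by one a *promotion*. Each level that a row leaves during a call is occupied at the end by another row of that call. So a row has at most $b-1$ promotions per call.

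Consider a full call in phase $\theta$. Its rows start at levels at most $\theta+h-1$ and end at distinct levels at least $\theta$. The number of promotions is therefore at least
$$\binom b2-b(h-1)\ge\frac{b(b-2h)}2.$$
The call loads at most $b(n-\theta)$ words. We pay for them by charging $2(n-\theta)/(b-2h)$ to each promotion.

A promotion to level $c$ in this call has $c\le\theta+2b$, so $n-\theta\le n-c+2b$. For $c\le n$, exactly $m-c$ rows are ever promoted to level $c$. Since $b-2h\ge b/2$, the total charge to these promotions is at most
$$\frac{2}{b-2h}\sum_{c=1}^n(m-c)(n-c+2b)\le\frac{2U}{b-2h}+8mn.$$

Each row has fewer than $b$ promotions beyond level $n$, and each is charged at most $4n/b$. These add at most $4mn$. The $\lceil n/h\rceil$ closing calls load at most $bn$ words each. Altogether,
$$L\le\frac{2U}{b-2h}+\frac{bn^2}h+13mn.$$

Now use $1/(b-2h)\le(1+4h/b)/b$, the bound $U\le mn^2/2$, and the value of $h$. This gives
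$$L\le\frac{2U}b+\frac{4mn^2}{b^2}+5n^2\sqrt{m/b}+13mn.$$
Since $b=\sqrt{2S}-O(1)$, we have $2U/b=L^*+O(mn^2/S)$, and the bound on $L$ follows.

There is one store for each load and one for each scalar $\tau$. Every reflection annihilates a new entry, so there are at most $mn$ scalars. ∎

**Corollary 2.** Let $m\ge n$, $S\to\infty$ and $n/\sqrt S\to\infty$. The minimum of $L$ over all forward OEPs and all their pebblings is
$$(1+o(1))\,\frac{mn^2-n^3/3}{\sqrt{2S}}.$$
The same holds for the minimum of $\max\{L,W\}$.

*Proof.* The displayed expression is asymptotic to $L^*$. Relative to $L^*$, all error terms in Theorems 1(a) and 2 are
$$O\big(S^{-1/2}+(\sqrt S/m)^{1/2}+\sqrt S/n\big)=o(1).\qquad∎$$

The measure $\max\{L,W\}$ is the natural one when loads and stores use separate channels, as discussed in [18].

The saving does not increase the leading term of the arithmetic. A reflection with $r$ non-pivot entries costs $4r+O(1)$ flops per column, and a call applies no more reflections to a column than it loads entries. The total is $4U+O(L+mn)$, with leading term $2mn^2-2n^3/3$. The usual backward error analysis for sequences of Householder reflections applies [11, Chapter 19].

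## 6 Beyond Orthogonal Updates

We now allow arbitrary linear computation within each column. A *columnwise QR program* is a columnwise CDAG without refills that has, for all $c<j$, an output $r_{cj}$ in column $j$ with label $q_c$. Here $A=[q_1,\dots,q_n]R$ is a smooth thin QR factorization.

This class contains classical and modified Gram–Schmidt. It also contains Householder and Givens methods with any summation order, and methods that apply explicit orthogonal blocks by classical matrix multiplication. Their usual implementations have $K=O(mn)$.

**Theorem 3.** Every pebbling of a columnwise QR program satisfies $L+W+K\ge L^*-4S$.

*Proof.* We first unfold recomputation. Each input is an *instance*, and each compute move creates a new instance. Pebbles carry instances, which loads and stores copy. The parents of a new instance are those carried by the red pebbles that it reads. The output instances are those carried by the final blue pebbles on the outputs.

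Fix a column $j$. For a computed data instance $v$ in this column, put $\xi(v)=\sum_u d\lambda_{vu}\,\phi(u)$. Then
$$d\phi(v)=\xi(v)+\sum_u\lambda_{vu}\,d\phi(u),$$
and $d\phi=0$ at the inputs.

Define $\beta(v)\in\mathbb R^{j-1}$ in reverse order of creation. It is the sum of $\lambda_{wv}\beta(w)$ over the data children $w$ of $v$, plus $e_c$ if $v$ is the output instance of $r_{cj}$. Expanding the recurrence gives
$$d[q_1,\dots,q_{j-1}]=\sum_v\xi(v)\beta(v)^T.\tag{6}$$
This map has rank at least $D_{j-1}$. Indeed, the first $j-1$ columns satisfy $dA'=dQ'\,R'+Q'\,dR'$, where $dA'$ has rank $m(j-1)$ and $dR'$ has rank at most $j(j-1)/2$.

Cut the pebbling into segments of $4S$ loads, stores and conversions, with possibly fewer in the last. An *exit* of a segment is a data instance that is created in it and is carried by a pebble when it ends. Let $\eta_j$ be the number of exits in column $j$. Each exit is either stored during the segment or red at its end. Together with the bounds on $p$ and $\mu_j$ in Lemma 3, which hold for every columnwise CDAG, this gives
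$$p+\sum_j(\mu_j+\eta_j)\le6S.$$

An instance created in the segment that is not an exit is not an output, and all its children are created in the same segment. By reverse induction, the vectors $\beta(v)$ of the segment's instances in column $j$ lie in the span of those of its $\eta_j$ exits. The maps $\xi(v)$ take values in $V_j$ and vanish on a common subspace of codimension $p$. So the segment's part of (6) has rank at most
$$\min\{p,\mu_j\eta_j\}\le\sqrt p\,\frac{\mu_j+\eta_j}2.$$

The sum of these ranks over $j$ is at most $\sqrt p\,(6S-p)/2\le2\sqrt2\,S^{3/2}$. Their sum over all columns and segments is at least $U$. Therefore
$$L+W+K\ge4S\left(\frac U{2\sqrt2\,S^{3/2}}-1\right)=L^*-4S.\qquad∎$$

In the regime of Corollary 2, `StaircaseQR` has $L+W\le(2+o(1))L^*$. Its total traffic is thus within a factor $2+o(1)$ of the best columnwise QR pebbling with $K=O(mn)$.

## 7 Comparison with Known Bounds

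Table 2 gives the coefficient of $n^3/\sqrt S$ for square matrices.

| Kernel | Cost | Lower bound | Upper bound |
|---|---|---|---|
| Matrix multiplication [18] | loads | $2$ | $2$ |
| LU [14, 16] | loads | $2/3$ | $2/3$ |
| Cholesky [3] | loads | $\sqrt2/6$ | $\sqrt2/6$ |
| QR, earlier work [2, 9] | loads + stores | $\Omega(1)$ | $3$, as reported in [9] |
| **QR, this paper** | loads | $\sqrt2/3$ | $\sqrt2/3$ |
| **QR, this paper** | loads + stores | $\sqrt2/3$ | $2\sqrt2/3$ |

*Table 2: Leading constants for dense kernels.*

QR needs twice the loads of Cholesky and a factor $\sqrt2$ fewer than classical LU, although it performs twice the arithmetic of LU. The LU bound concerns one CDAG, in which each column has a single pivot row. Orthogonal elimination can use many pivot rows per column, and `StaircaseQR` relies on that freedom. This advantage is for loads only, since our algorithm stores about as many words as it loads.

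## 8 Related Work

Irony, Toledo and Tiskin [13] introduced the Loomis–Whitney inequality into communication bounds. Demmel et al. [9] gave bounds and algorithms of the right order for QR. Ballard et al. [2] treated blocked orthogonal transformations that preserve previously created zeros. Their results also apply to sparse matrices, which we do not consider.

Automated methods [14, 16] give explicit constants for a fixed loop nest. Eyraud-Dubois et al. [10] prove larger bounds for the particular CDAGs of unblocked Householder QR and modified Gram–Schmidt, whose dependencies restrict tiling. Steel and Langou [19] bound the cost of applying a fixed pattern of rotations within a factor of four. These results do not optimize over elimination orders.

The closest sharp result is that of Beaumont et al. [3], who showed that triangular blocks are optimal for symmetric kernels. Their triangles consist of pairs of indices, and they arise because one input is used in two roles. Ours come from the dimension of the space of skew-symmetric matrices, and they need no common index structure.

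Ranks of derivatives were used for communication bounds by Abelson [1], and parameter counting is classical in algebraic complexity [5, Chapter 5].

Our algorithm combines known kinds of steps. Grouping rows by their leading zeros appears in the parallel Givens orderings of Modi and Clarke [15] and Cosnard, Muller and Robert [7], and in their tiled versions [4]. Those works shorten the critical path. Householder reduction of a staircase matrix is used in sparse multifrontal QR [8]. The new element is a choice of groups that makes almost every step a nearly full triangle of the size of fast memory.

## 9 Conclusions

Orthogonal QR factorization takes $(1+o(1))(mn^2-n^3/3)/\sqrt{2S}$ loads when the elimination order and the schedule are both chosen optimally. Measuring segments by rank makes the lower bound insensitive to redundant transformations, storage formats and recomputation. Regrouping rows by level attains it.

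The constant for loads plus stores remains open within a factor of two. It also remains open whether the same rank argument gives sharp constants for the two-sided reductions used in eigenvalue and singular value computations.
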